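# On finitely generated pro-$p$-groups and arithmetically profinite extensions in characteristic zero

Claude

*Autonomous unpublished manuscript*

Let $K$ be a local field of characteristic $0$ with perfect residue field $k$ of characteristic $p$, and let $G_K^v$ be the upper ramification filtration of its absolute Galois group. An algebraic extension $L/K$ is *arithmetically profinite* (APF) if $G_K^vG_L$ is open for every $v\ge0$. A Galois extension is *deeply ramified* if none of the groups $G(L/K)^v$ is trivial.

By a theorem of Sen [14], a $p$-adic Lie extension with finite residue extension is APF. Fesenko [7, sect. 7] realized a family of non-analytic hereditarily just infinite groups $T$ by APF extensions of $p$-adic fields. He thereby answered a question of Coates and Greenberg [3]: a deeply ramified extension need not contain an infinite $p$-adic Lie extension. He also asked whether finitely generated free pro-$p$-groups, and hence all finitely generated pro-$p$-groups, can be realized in this way. Sauzet [13] discusses further examples and records that question as open. Deeply ramified extensions which are not APF appear in [6] and [2].

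We extend both the realization theorem of [7] and its application.

In sect. 4 we determine all pro-$p$ Galois groups of APF extensions of $K$ when $k$ is not algebraic over $\mathbb F_p$ and, for $p=2$, has no quadratic extension. **They are exactly the finitely generated pro-$p$-groups** (Theorem 1). This applies, for instance, to every algebraically closed $k\ne\overline{\mathbb F}_p$. Some condition on $k$ is necessary, since the statement fails for finite $k$ (sect. 6). We do not settle the case of infinite algebraic $k$.

In sect. 7 we show that **every finite extension of $\mathbb Q_p$ has a deeply ramified Galois $p$-extension, with finite residue extension, which contains no infinite APF extension at all**, Galois or not (Theorem 2). Thus in the Coates–Greenberg problem one can exclude every infinite extension which has a field of norms, including Fesenko's examples.

Sections 2–4 and 5–7 are independent of each other.

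## 1

Subgroups of profinite groups are closed, generation is topological, and $\Phi(G)$ is the Frattini subgroup. We write $h_{L/K}$ for the Hasse–Herbrand function.

For finite $K'/K$ one has $G_K^v\cap G_{K'}=G_{K'}^{h_{K'/K}(v)}$, and $G_K^v\subset G_{K'}$ for large $v$. So being APF and being deeply ramified are unaffected by a finite change of the base field. A subextension of an APF extension is APF.

Let $L/K$ be a finite Galois $p$-extension of local fields of any characteristic, with group $Q$, ramification index $n$ and different $\mathfrak D$. Let $u(L/K)$ be its largest upper break ($0$ if $n=1$), and put
$$d(L/K)=v_K(\mathfrak D)-1+\frac1n=\int_0^\infty\bigl(1-|Q^x|^{-1}\bigr)\,dx .$$
Then
$$u/2\le d\le u,\qquad h_{L/K}(x)=n(x-d)\quad\text{for }x\ge u. \tag{1}$$
The Swan conductor of the regular representation of $Q$ is $|Q|\,d$.

We use two theorems of Zelmanov.

**(Z1)** [17] A finitely generated pro-$p$-group of finite exponent is finite.

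**(Z2)** [19, Th. 1.1] Suppose that a Lie algebra satisfies a polynomial identity and has a finite set of generators, all commutators in which are ad-nilpotent. Then it is nilpotent.

## 2

The field of norms of $\mathbb Q_p(\mu_{p^\infty})$ is $\mathbb F_p((\pi))$, on which $a\in\mathbb Z_p^*$ acts by $1+\pi\mapsto(1+\pi)^a$. Let $E=\mathbb F_p((t))$ be the fixed field of the torsion subgroup $\Delta$ of $\mathbb Z_p^*$. It is the field of norms of the cyclotomic $\mathbb Z_p$-extension.

Put $q=p$ for odd $p$ and $q=4$ for $p=2$, and let $\gamma$ be the automorphism given by $a=1+q$. It is wild: $\gamma(t)\in t+t^2\mathbb F_p[[t]]$.

The next lemma is a standard computation with Fontaine's operator $\psi$, cf. [10].

**Lemma 1.** *$E=(\gamma-1)E+\mathbb F_p[[t]]$. If $p$ is odd, then $E=(\gamma-1)E+t\,\mathbb F_p[[t]]$.*

*Proof.* Write $x\in\mathbb F_p((\pi))$ as $\sum_{i=0}^{p-1}(1+\pi)^ix_i^p$ and put $\psi x=x_0$. The map $\psi$ commutes with $\mathbb Z_p^*$. For $0<i<p$,
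$$(\gamma-1)\bigl((1+\pi)^ix^p\bigr)=(1+\pi)^i\bigl((1+\pi)^{iq/p}\gamma x-x\bigr)^p .$$
The element $(1+\pi)^{iq/p}-1$ has valuation $q/p$, whereas $\gamma-1$ raises valuations by at least $q-1>q/p$. So $x\mapsto(1+\pi)^{iq/p}\gamma x-x$ is bijective. Hence $\gamma-1$ is bijective on $\ker\psi$, and therefore on $E\cap\ker\psi$.

For $x\in E$ it follows that $x\equiv(\psi x)^p\equiv\dots\equiv(\psi^nx)^{p^n}$ modulo $(\gamma-1)E$. The map $\psi$ turns a pole of order $m$ in $\pi$ into one of order at most $\lceil m/p\rceil$. Pole orders of elements of $E$ are divisible by $|\Delta|\ge2$. Thus $\psi^nx\in\mathbb F_p[[t]]$ for large $n$.

For odd $p$ the $\pi$-adic valuations of $t$ and $\gamma t-t$ are $p-1$ and $2(p-1)$. So $(\gamma-1)t^{-1}$ is a unit, which gives the second assertion. $\square$

Let $K_0=W(k)[1/p]$. The field of norms of its cyclotomic $\mathbb Z_p$-extension $K_\infty$ is $X=k((t))$, with $\gamma$ acting $k$-linearly.

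**Lemma 2.** *Let $Y/X$ be a totally ramified Galois APF extension with pro-$p$ Galois group $G$. Suppose that $\gamma$ extends to an automorphism of $Y$ commuting with $G$. Then $G$ is the Galois group of a totally ramified APF extension of $K_0$.*

*Proof.* By [16, sect. 3], the group $G_{K_0}$ acts on $X^{\rm sep}$ compatibly with its action on $X$. This action identifies $G_{K_\infty}$ with $G_X$, and $G_{K_0}^v\cap G_X=G_X^{h_{K_\infty/K_0}(v)}$.

So the given automorphism of $Y$ is induced by some $\sigma\in G_{K_0}$. Since $\sigma$ and $G_X$ generate $G_{K_0}$, the subgroup $G_Y$ is normal, and $G_{K_0}/G_Y=G\times\langle\sigma\rangle$. Under the projection to $G$, the image of $G_{K_0}^v$ contains $G^{h_{K_\infty/K_0}(v)}$. This subgroup is open, and it equals $G$ for $v=0$. $\square$

## 3

In characteristic $p$ one produces large ramification by twisting the solution of a central embedding problem by a character of large conductor [7, sect. 5]. In characteristic $0$ the conductors of characters of order $p$ are bounded. Instead we place a given solution in a family which degenerates to cyclic extensions of large degree.

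Write $\wp(s)=s^p-s$. A *base* is a perfect integral domain $S$ of characteristic $p$ together with a homomorphism $S\to\mathbb F_p$, whose kernel we denote by $\mathfrak m_S$. For $p=2$ we also require $\wp(\mathfrak m_S)=\mathfrak m_S$. Morphisms of bases respect the maps to $\mathbb F_p$.

For odd $p$ let $S_n$ be the perfect closure of $\mathbb F_p[\mu_1,\dots,\mu_n]$, with $\mu_i\mapsto0$. For $p=2$ enlarge this ring, inside the perfect closure of $\mathbb F_2[[\mu_1,\dots,\mu_n]]$, by repeatedly adjoining the root without constant term of $\wp(y)=s$, for all $s$ without constant term. Each adjunction is trivial or is an étale quadratic extension of a normal domain.

In both cases $S_n$ is algebraic over $\mathbb F_p[\mu_1,\dots,\mu_n]$. A morphism $S_n\to S$ is the same as a choice of images of the $\mu_i$ in $\mathfrak m_S$. Put $R=S_1$ and $\lambda=\mu_1$.

Let $Q$ be a finite $p$-group. A *framed $Q$-cover over $S$* is a $Q$-torsor over $S((t))$ with a trivialization of its base change along $S((t))\to E$. Equivalently, it is a homomorphism $\pi_1(\operatorname{Spec}S((t)),E^{\rm sep})\to Q$ which is trivial on the image of $G_E$. Framed covers have no nontrivial automorphisms.

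The automorphism $\gamma$ acts $S$-linearly on $S((t))$, and hence on isomorphism classes of framed covers. Let $\mathcal Y_Q(S)$ be the set of classes fixed by $\gamma$. It is functorial in $Q$ and in $S$.

By Artin–Schreier theory the framed $\mathbb Z/p$-covers form the group
$$H(S)=\mathfrak m_S((t))/\wp\,\mathfrak m_S((t)).$$
Put $\mathcal E=E/t\,\mathbb F_p[[t]]$. Let a variable $\theta$ act on $\mathcal E$ by $x\mapsto x^p$ and on $\mathfrak m_S$ by $s\mapsto s^{1/p}$. Since $\wp$ is bijective on $t\,\mathfrak m_S[[t]]$,
$$H(S)=\mathfrak m_S\otimes_{\mathbb F_p[\theta]}\mathcal E .$$

**Lemma 3.** *(1) The map $\gamma-1$ is surjective on $H(S)$. Its kernel $H(S)^\gamma$ is generated by the elements $s\otimes x$ with $s\in\mathfrak m_S$ and $x\in\mathcal E^\gamma$.*

*(2) Let $Q'\to Q$ be a central extension with kernel $\mathbb Z/p$. Then $\mathcal Y_{Q'}(S)\to\mathcal Y_Q(S)$ is surjective, and its fibres are the orbits of $H(S)^\gamma$ acting by twisting.*

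*Proof.* (1) For odd $p$ the sequence
$$\mathcal E^\gamma\longrightarrow\mathcal E\xrightarrow{\ \gamma-1\ }\mathcal E\longrightarrow0$$
is exact by Lemma 1. For $p=2$ the cokernel of $\gamma-1$ is spanned by the class of $1$. So the sequence becomes exact after inverting $\theta-1$, which acts bijectively on $\mathfrak m_S$. Now tensor with $\mathfrak m_S$.

(2) An affine scheme of characteristic $p$ has $H^2_{\text{ét}}(\,\cdot\,,\mathbb Z/p)=0$. So $Y\in\mathcal Y_Q(S)$ lifts to a $Q'$-torsor. Over $E$ the lift is given by a character $G_E\to\mathbb Z/p$. Pulling this character back along $E\subset S((t))$ and twisting by its inverse gives a framed lift $Y'$.

The framed lifts form a principal homogeneous space under $H(S)$. Thus $\gamma Y'=Y'+c$ with $c\in H(S)$. By (1) we can write $c=c'-\gamma c'$, and then $Y'+c'$ is fixed by $\gamma$. Two fixed lifts differ by an element of $H(S)^\gamma$. $\square$

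**Lemma 4.** *Let $Q'\to Q$ be a surjection of finite $p$-groups and let $Y\in\mathcal Y_Q(R)$. Let $Z_1,\dots,Z_r\in\mathcal Y_{Q'}(R)$ have trivial images in $\mathcal Y_Q(R)$. Then for some $n$ there are $\mathbf Y\in\mathcal Y_{Q'}(S_n)$, lifting the base change of $Y$ along $R\subset S_n$, and morphisms $\xi_i:S_n\to R$ with $\xi_i(\mathbf Y)=Z_i$.*

*Proof.* Use induction on the order of the kernel. If $Q'=Q$, take $n=1$, $\mathbf Y=Y$ and $\xi_i(\lambda)=0$. These morphisms factor through $\mathbb F_p$, so they make $Y$ trivial.

Otherwise choose a central subgroup $C$ of order $p$ in the kernel. Apply the induction hypothesis to $Q'/C$, and lift the resulting cover to $\mathbf Y_0\in\mathcal Y_{Q'}(S_n)$. By Lemma 3 there are $x_1,\dots,x_l\in\mathcal E^\gamma$ and $c_{ij}\in\mathfrak m_R$ such that
$$Z_i=\xi_i(\mathbf Y_0)+\sum_jc_{ij}\otimes x_j .$$
Put $\mathbf Y=\mathbf Y_0+\sum_j\mu_{n+j}\otimes x_j$ over $S_{n+l}$, and extend $\xi_i$ by $\mu_{n+j}\mapsto c_{ij}$. $\square$

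For a prime ideal $\mathfrak p$ of $S$, the base change of a cover $Y$ to $\overline{\kappa(\mathfrak p)}((t))$ is a product of copies of one Galois field extension. Denote the invariant $d$ of that extension by $d_{\mathfrak p}(Y)$. It does not change when the constant field is enlarged. We write $d_0(Y)$ when $\mathfrak p=0$.

**Lemma 5.** *One has $d_{\mathfrak p}(Y)\le d_0(Y)$ for all $\mathfrak p$. There is a nonzero $\delta\in S$ such that equality holds whenever $\delta\notin\mathfrak p$.*

*Proof.* As in Harbater [9], every $Q$-torsor over $S((t))$ comes from one over $S[t^{-1}]$. This follows by induction along a central series of $Q$. Indeed, central embedding problems over $S[t^{-1}]$ with kernel $\mathbb Z/p$ are solvable, and $S[t^{-1}]$ maps onto $S((t))/\wp S((t))$.

The torsor is then defined over $S'[t^{-1}]$ for a finitely generated subring $S'$ of $S$. Its regular representation over $\mathbb F_\ell$, $\ell\ne p$, is a locally constant sheaf on $\mathbb P^1_{S'}\setminus\{t=0\}$. On the geometric fibre over $\mathfrak p\cap S'$, the Swan conductor of this sheaf at $t=0$ is $|Q|\,d_{\mathfrak p}(Y)$.

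The theorem of Deligne and Laumon [12, Th. 2.1.1] says that this conductor is a constructible and lower semicontinuous function on $\operatorname{Spec}S'$. Both assertions follow. $\square$

## 4

**Theorem 1.** *Let $K$ be a local field of characteristic $0$ whose perfect residue field $k$ is not algebraic over $\mathbb F_p$. If $p=2$, assume that $k$ has no quadratic extension. For a pro-$p$-group $G$ the following are equivalent:*

1. *$G$ is finitely generated;*
2. *$G$ is the Galois group of a totally ramified APF extension of $K$;*
3. *$G$ is the Galois group of an APF extension of $K$.*

*Proof.* Clearly (2) implies (3). Let $e=v_K(p)$. A cyclic extension of $K$ of degree $p$ has break at most $pe/(p-1)$. Under (3), therefore, $\Phi(G)$ contains the open subgroup $G^v$ for $v>pe/(p-1)$, and (1) follows.

Assume (1). The hypotheses on $k$ provide an embedding $R\subset k$ sending $\lambda$ to a transcendental element.

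*Abelian covers.* Since $(\gamma-1)t^{-1}\in\mathbb F_p[[t]]$, the element $x_0=t^{-p}-t^{-1}$ lies in $\mathcal E^\gamma$. For $0\ne s\in\mathfrak m_R$ the class $s\otimes x_0$ is represented by $(s^{1/p}-s)t^{-1}$, so it remains nonzero over $\bar k((t))$. Hence the classes $\lambda^i\otimes x_0$, for $1\le i\le\dim G/\Phi(G)$, define a cover
$$Y_1\in\mathcal Y_{G/\Phi(G)}(R)$$
which is connected over $\bar k((t))$.

Lifting $\lambda\otimes x_0$ by Lemma 3, we also obtain compatible covers $Z^{(j)}\in\mathcal Y_{\mathbb Z/p^j}(R)$. Over $\bar k((t))$ the cover $Z^{(j)}$ is a cyclic field extension of degree $p^j$. Its $j$ upper breaks are distinct positive integers by the Hasse–Arf theorem. So formula (1) gives
$$d_0(Z^{(j)})\ge j/2. \tag{2}$$

*The tower.* Put $N_1=\Phi(G)$. Given an open normal subgroup $N_m$, let $U_m$ be generated by the $p^{2m}$-th powers of its elements, and put $N_{m+1}=\Phi(U_m)$. These subgroups are normal in $G$, and they are open by (Z1). Also $\bigcap N_m=1$.

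Given $Y_m\in\mathcal Y_{G/N_m}(R)$, we construct a lift $Y_{m+1}\in\mathcal Y_{G/N_{m+1}}(R)$ such that
$$d_0(Y_{m+1}/A)\ge m\quad\text{whenever } N_{m+1}\subset A\triangleleft G\ \text{ and }\ U_m\not\subset A. \tag{3}$$

There are finitely many such $A$. For each of them choose $g_A\in N_m$ with $g_A^{p^{2m}}\notin A$. For large $j$ let $Z_A$ be the image of $Z^{(j)}$ under the homomorphism $\mathbb Z/p^j\to G/N_{m+1}$, $1\mapsto g_A$. It becomes trivial modulo $N_m$. Moreover $d_0(Z_A/A)\ge m$ by (2).

Let $\mathbf Y$ over $S_n$ and the morphisms $\xi_A$ be given by Lemma 4, applied to $Y_m$ and the $Z_A$. By Lemma 5,
$$d_0(\mathbf Y/A)\ge d_{\ker\xi_A}(\mathbf Y/A)=d_0(Z_A/A)\ge m .$$

Choose one element $\delta$ as in Lemma 5 for all the covers $\mathbf Y/A$. It divides a nonzero polynomial in $\mathbb F_p[\mu_1,\dots,\mu_n]$. Hence for a large integer $b$ the morphism
$$\xi:S_n\to R,\qquad \mu_i\mapsto\lambda^{b^{i-1}},$$
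does not kill $\delta$. It is the identity on $R$. Thus $Y_{m+1}=\xi(\mathbf Y)$ lifts $Y_m$ and satisfies (3).

*The extension of $K_0$.* Base change the tower $(Y_m)$ to $X=k((t))$. The inertia group maps onto $G/\Phi(G)$, hence onto $G$. We obtain a totally ramified Galois extension $Y/X$ with group $G$.

The isomorphisms of framed covers $\gamma Y_m\simeq Y_m$ are unique, and therefore compatible. They extend $\gamma$ to an automorphism of $Y$ commuting with $G$.

Consider $A=G^mN_{m+1}$, where $G^m$ is the ramification subgroup. The fixed field of $A$ has $d\le u<m$. So (3) forces $U_m\subset A$, that is,
$$U_m=(G^m\cap U_m)\,\Phi(U_m).$$
Hence $G^m\supset U_m$ is open. Thus $Y/X$ is APF, and Lemma 2 proves assertion (2) for $K_0$.

*The extension of $K$.* The field $K$ is totally ramified of degree $e$ over $K_0$. Take $s$ with $p^s>e$, and realize the direct product of $s$ copies of $G$ by a totally ramified APF extension $L/K_0$. The inertia subgroup of $G(LK/K)$ has index at most $e$ in this product. So it projects onto at least one factor. The corresponding subextension of the APF extension $LK/K$ is totally ramified with group $G$. $\square$

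Applying the field of norms, we obtain for these residue fields the consequence envisaged in [7, sect. 5].

**Corollary.** *For $K$ as in Theorem 1, every infinite finitely generated pro-$p$-group is isomorphic to a closed group of wild automorphisms of $k((t))$ which comes from a Galois APF extension of $K$.*

## 5

From now on $K$ is a finite extension of $\mathbb Q_p$ and $e=v_K(p)$. Gordeev [8] showed that Galois groups of maximal $p$-extensions with bounded ramification can require infinitely many relations. We need to know that these relations are sparse.

The element $c$ in the following proof is the one familiar from the theory of local constants, see [4].

**Lemma 6.** *Let $L/K$ be a finite Galois $p$-extension with group $Q$. Let $v>0$ and let $J\ge1$ be an integer. If no upper break lies in $[v,v+2ep^{-J})$, then*
$$\dim_{\mathbb F_p}Q^v/(Q^v)^p[Q^v,Q]\le 2p^3\,|K:\mathbb Q_p|\,J .$$

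*Proof.* Passing to a quotient, assume that $Q^v$ is central and killed by $p$. Let $K'$ be its fixed field, $\mathcal M$ the maximal ideal of $K'$, and $U_i=1+\mathcal M^i$. Let $n$ be the ramification index of $K'/K$, and put $d=d(K'/K)<v$.

By (1) and local class field theory, $Q^x$ is the image of $U_{\lceil n(x-d)\rceil}$ for $x\ge v$. Let $w\ge v$ be a break. Then $b=n(w-d)$ is a positive integer.

Since $Q^v$ is killed by $p$, we have $b\le pen/(p-1)$, whence $w-v\le2e$. The group $Q^w/Q^{w+}$ is a quotient of the $Q$-coinvariants of $U_b/U_{b+1}$. Inertia acts trivially on $U_b/U_{b+1}$, so by Hilbert's Theorem 90 these coinvariants have order $|k|$.

We claim that, for integers $j\ge0$,
$$p^j(w-v)\ge2e\quad\Longrightarrow\quad p^{j+2}w\in\mathbb Z. \tag{4}$$

Choose a complex character of $Q^v$ which is trivial on $Q^{w+}$ but not on $Q^w$. It gives a $Q$-invariant character $\chi$ of $K'^*$. Let $\eta$ be an additive character of $K$ which is trivial on the maximal ideal but not on the ring of integers. The largest fractional ideal killed by $\eta\circ\operatorname{Tr}_{K'/K}$ is $\mathcal M^{1-nd}$.

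Put $m=\lfloor b/2\rfloor+1\le b$. The map $x\mapsto\chi(1+x)$ is a character of $\mathcal M^m$, so there is $c\in K'$ with
$$\chi(1+x)=\eta(\operatorname{Tr}cx)\qquad(x\in\mathcal M^m).$$
Comparing conductors gives $v_{K'}(c)=-nd-b$, that is, $v_K(c)=-w$. Invariance of $\chi$ gives $\sigma c-c\in\mathcal M^{1-nd-m}$ for all $\sigma\in Q$. Hence
$$v_K(\sigma c/c-1)\ge \frac b{2n}\ge\frac{w-v}2\ge ep^{-j}.$$

If $v_K(y-1)\ge s>0$, then $v_K(y^p-1)\ge\min(ps,s+e)$. So $c'=c^{p^{j+2}}$ satisfies $v_K(\sigma c'/c'-1)\ge3e$. Ax's theorem [1] provides $a\in K$ with
$$v_K(c'-a)\ge\min_\sigma v_K(\sigma c'-c')-\frac{pe}{(p-1)^2}>v_K(c').$$
Thus $v_K(c')$ is an integer, which proves (4).

By (4), each interval $2ep^{-j}\le w-v\le2ep^{1-j}$, $1\le j\le J$, contains at most $2e(p-1)p^2+1\le2ep^3$ breaks. These intervals cover all breaks $w\ge v$. Each break contributes at most $|k:\mathbb F_p|$ to the dimension. $\square$

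For a finitely generated pro-$p$-group $G$ let $D_n=D_n(G)$ be the Zassenhaus filtration. Write $\deg g=n$ if $g\in D_n\setminus D_{n+1}$, and $\deg1=\infty$. The *weight* of a family of elements of $G$ is $\sum(3/4)^{\deg g}$.

**Proposition.** *Let $G$ be the Galois group of a $p$-extension of $K$ and let $\varepsilon>0$. For some $v>0$, the subgroup $G^v$ is normally generated by a family of weight less than $\varepsilon$.*

*Proof.* Let $a\ge2$ bound the number of generators of $G$. Then $\log_p|G:D_n|\le a^n$, so $G/D_n$ has at most $a^n$ breaks.

Call $v$ *regular* if, for every $n\ge1$, the interval $[v,v+(4a)^{-n})$ contains no break of $G/D_n$. The other $v$ form a set of measure at most $\sum4^{-n}$. So there are arbitrarily large regular $v$.

For regular $v$ put $V=G^v/(G^v)^p[G^v,G]$, and let $V_n$ be the image of $G^v\cap D_n$ in $V$. Lemma 6, applied to $G/D_{n+1}$, gives $\dim V/V_{n+1}\le Cn$ with $C$ independent of $v$ and $n$.

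Lift a basis of each $V_n/V_{n+1}$ to $G^v\cap D_n$. The lifts normally generate $G^v$ modulo every $D_n$, so they normally generate $G^v$. If $v>u(G/D_{n_0})$, then $G^v\subset D_{n_0}$, and their weight is at most $\sum_{n\ge n_0}Cn(3/4)^n$. This is less than $\varepsilon$ for large $n_0$. $\square$

## 6

Let $F$ be the free pro-$p$-group on $x,y$. Call a normal subgroup $B$ of $F$ *light* if it is normally generated by a family of weight less than $1/2$. This is the inequality $1-2\tau+\sum\tau^{\deg g}<0$ at $\tau=3/4$. So $F/B$ is infinite by the Golod–Shafarevich theorem, see [5].

**Remark.** If $F$ is a Galois group over a $p$-adic field, then some $F^v$ is light by the Proposition, and hence is not open. So Theorem 1 does not extend to finite residue fields, and the question of [7] has a negative answer there.

The next lemma combines the linearization of coset identities of Wilson and Zelmanov [15] with the use of torsion quotients in [18].

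**Lemma 7.** *Let $B$ be light, let $1\ne\rho\in F$ and let $n\ge2$. There is an automorphism $\beta$ of $F$, inducing the identity on $F/D_n$, such that $\beta(\rho)\notin B$.*

*Proof.* Suppose not. Adjoin to $B$ a sufficiently high $p$-power of each of the countably many words in $x,y$, so that $B$ remains light. In the infinite group $\bar F=F/B$ every such word has finite order, and
$$\rho(xz,yz')=1\quad\text{for all }z,z'\in D_n(\bar F). \tag{5}$$

Put $\mathfrak l=\bigoplus D_i(\bar F)/D_{i+1}(\bar F)$. By the theorems of Jennings and Quillen, $\mathfrak l$ is a restricted Lie algebra generated by the classes of $x,y$, and its restricted enveloping algebra is $\operatorname{gr}\mathbb F_p[[\bar F]]$.

Let $m=\deg\rho$. In the expansion of $\rho$ in $x-1$ and $y-1$, choose a monomial of degree $m$ with nonzero coefficient. Suppose it has $l$ factors $x-1$. For new variables $z_i=1+\zeta_i$ consider
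$$\sum_{I\subset\{1,\dots,m\}}(-1)^{m-|I|}\,\rho\Bigl(x\prod_{i\in I,\ i\le l}z_i,\ \ y\prod_{i\in I,\ i>l}z_i\Bigr).$$
Every monomial of this series contains all the $\zeta_i$. Its part of degree $m$ is a multilinear polynomial $f(\zeta_1,\dots,\zeta_m)$, which is nonzero by the choice of $l$.

Substitute $z_i\in D_{n_i}(\bar F)$ with $n_i\ge n$. The sum vanishes by (5), and all its terms outside $f$ have filtration greater than $\sum n_i$. So $f$ vanishes on homogeneous elements of $\mathfrak l$ of degree at least $n$.

In the nonzero Lie polynomial $f(\operatorname{ad}\zeta_1,\dots,\operatorname{ad}\zeta_m)\zeta_0$, replace $\zeta_1,\dots,\zeta_m$ by commutators of length $n$ in pairwise distinct new variables. The result is a nonzero multilinear identity of $\mathfrak l$.

Every Lie commutator in the classes of $x,y$ is represented by a word of finite order. It is therefore nilpotent in the enveloping algebra, and in particular ad-nilpotent. By (Z2) only finitely many of these commutators are nonzero. Their $p^j$-th powers, $j\ge0$, span $\mathfrak l$. So $\mathfrak l$ is finite, and hence so is $\bar F$, a contradiction. $\square$

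## 7

**Theorem 2.** *Every finite extension $K$ of $\mathbb Q_p$ has a deeply ramified Galois $p$-extension $M$, with finite residue extension, for which the following holds. There is $v_0$ such that every infinite subextension of $M/K$ meets the fixed field of $G(M/K)^{v_0}$ in an infinite extension of $K$.*

*In particular, no subfield of $M$ is an infinite APF extension of a finite extension of $\mathbb Q_p$.*

*Proof.* We first work over $\mathbb Q_p$, inside a quotient $P$ of $G_{\mathbb Q_p}$.

For odd $p$ the maximal pro-$p$ quotient is free of rank $2$ by Shafarevich's theorem; call it $P=F$. For $p=2$ the maximal pro-$2$ quotient is $\langle a,b,x\mid a^2b^4[b,x]\rangle$, see [11]. Take its quotient $P=\langle a,x\mid a^2\rangle$. Then $x$ and $y=axa$ freely generate a subgroup $F$ of index $2$.

Let $F^w$ be the ramification filtration of $F$, taken over its fixed field. Each $F^w$ is normal in $P$. It is nontrivial by local class field theory, since $F^{\rm ab}=\mathbb Z_p^2$ has infinite inertia subgroup. By the Proposition, fix $v$ and a family $\mathcal R$ of weight less than $1/64$ which normally generates $F^v$.

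For $A\triangleleft F$ let $A^\circ$ be its core in $P$. Thus $A^\circ=A$ for odd $p$, and $A^\circ=A\cap aAa$ for $p=2$. Call $A$ *good* if

- $A$ has finite index in a light subgroup containing $F^v$, and
- for $p=2$, the product $A\cdot aAa$ is open.

For good $A$ the group $F^vA^\circ/A^\circ$ is finite.

Choose $s\ge1$ with $2(3/4)^{p^s}<1/64$. Let $A_0$ be normally generated in $F$ by $\mathcal R$, $x^{p^s}$, $y^{p^s}$ and $[[x,y],x]$. This family has weight less than $29/64$. For $p=2$ the group $F/(A_0\cdot aA_0a)$ is nilpotent and generated by elements of finite order, so it is finite. Thus $A_0$ is good.

**Lemma 8.** *Let $A$ be good, let $N$ be an open normal subgroup of $P$, and let $w>0$. There is a good $A'$ with $A'^\circ N=A^\circ N$ and $F^w\not\subset A'$.*

*Proof.* Write $D_n=D_n(F)$. We first show that, for large $n$, every $A'\triangleleft F$ with $A'D_n=AD_n$ satisfies $A'^\circ N=A^\circ N$ and the second condition of goodness. For odd $p$ it suffices that $D_n\subset N$.

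For $p=2$ put $U=A\cdot aAa$. Choose a term $W\subset N\cap\Phi(U)$ of the Frattini series of $U$, and take $D_n\subset W$. Then $A'\cdot aA'a=U$, because this holds modulo $\Phi(U)$. Hence
$$U/A'^\circ=U/A'\times U/aA'a .$$
The Frattini series commutes with quotients and with direct products, so $A'^\circ W=A'W\cap(aA'a)W$. The right-hand side is the same for $A'$ and for $A$, as required.

Now let $B\supset F^v$ be a light subgroup in which $A$ has finite index, and take $1\ne\rho\in F^w$. By Lemma 7 there is an automorphism $\alpha$ of $F$, trivial modulo $D_n$, with $\rho\notin\alpha(B)$. Put $B'=\alpha(B)F^v$.

Since $\alpha(\mathcal R)\subset\alpha(B)$, the group $B'$ is normally generated by $\alpha(B)$ and the elements $r^{-1}\alpha(r)$, $r\in\mathcal R$. These elements have total weight at most
$$\sum_{r\in\mathcal R}(3/4)^{\max(n,\deg r)},$$
which tends to $0$ as $n$ grows. As $\alpha$ preserves degrees, $B'$ is light for large $n$.

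Choose $n'\ge n$ with $\rho\notin\alpha(B)D_{n'}$, and put $A'=\alpha(A)(B'\cap D_{n'})$. This subgroup has finite index in $B'$, does not contain $\rho$, and satisfies $A'D_n=AD_n$. $\square$

We return to the theorem. Let $N_0$ be the intersection of the open subgroups of $P$ of index at most $p^{s+1}$. For $j\ge1$ use Lemma 8 to choose a good $A_j$ with
$$A_j^\circ N_{j-1}=A_{j-1}^\circ N_{j-1},\qquad F^j\not\subset A_j .$$
Put $m_j=|F^vA_j^\circ:A_j^\circ|$. Then choose an open normal subgroup $N_j\subset N_{j-1}$ of $P$ so small that

- $F^j\not\subset A_j^\circ N_j$, and
- $N_j$ lies in every open subgroup of index at most $p^{j+1}m_j$.

The subgroups $A_j^\circ N_j$ decrease. By compactness their intersection $V$ satisfies $VN_j=A_j^\circ N_j$ for all $j$. Let $M_0$ be the fixed field of $V$. No $F^j$ lies in $V$, so $M_0/\mathbb Q_p$ is deeply ramified.

The group $P/A_0^\circ$ is generated by elements of order dividing $p^s$. A cyclic quotient of $P/V$ of order $p^{s+1}$ would kill $VN_0\supset A_0^\circ$, so there is no such quotient. Hence $M_0$ has finite residue field.

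Let $H\supset V$ be a subgroup of $P$ such that $HF^v$ is open, say of index at most $p^j$ with $j\ge1$. We claim that $H$ is open. Otherwise $H$ lies in an open subgroup $U$ of index exactly $p^{j+1}m_j$. Then $U\supset VN_j\supset A_j^\circ$, so $|UF^v:U|\le m_j$. Therefore
$$|P:U|\le|P:HF^v|\,m_j\le p^jm_j,$$
a contradiction.

Finally put $M=M_0K$. It is deeply ramified over $K$ and has finite residue field. The group $G(M/K)$ is open in $P/V$, and $G(M/K)^{v_0}\subset F^vV/V$ for large $v_0$. By the claim, if $H$ has infinite index in $G(M/K)$, then so does $H\,G(M/K)^{v_0}$. This is the first assertion.

If a subfield $M'$ of $M$ were an infinite APF extension of a finite extension of $\mathbb Q_p$, then $M'K/K$ would be infinite and APF. That contradicts the first assertion. $\square$

**Remark.** Since $M$ has finite residue field, any infinite $p$-adic Lie extension inside $M$ would be APF by Sen's theorem. So Theorem 2 contains the answer to the Coates–Greenberg problem, for every $p$ and every $K$, without using the groups $T$.

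The proof of Theorem 1 uses the transcendental element $\lambda$ to keep each stage of the tower in a family with the trivial cover. It gives no answer to the following question.

**Problem.** *Does Theorem 1 hold when $k$ is an infinite algebraic extension of $\mathbb F_p$, in particular when $k=\overline{\mathbb F}_p$?*
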